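\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sad}{\mathsf{Ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\flow}{\mathsf{U}\Gamma}
\newcommand{\cflow}{\widetilde{\mathsf{U}\Gamma}}
\newcommand{\ddt}{\left.\frac{d}{dt}\right|_{t=0}}

\title[Infinitesimal rigidity of Margulis spacetimes]{Margulis spacetimes:\\ a short proof of infinitesimal rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

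\begin{document}

\begin{abstract}
We give a short proof of Ghosh's theorem that a first order deformation of a Margulis spacetime which preserves all Margulis invariants is trivial. The proof uses complete reducibility and one commutator. It needs the linear part to be irreducible rather than Zariski dense, and the action to have no fixed point rather than to be proper. We also deduce Ghosh's results on the pressure form and on the convexity of entropy.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article is about recovering an affine action from its Margulis invariants. These are signed translation lengths, which Margulis \cite{Mar} introduced in order to construct proper affine actions of non-abelian free groups on $\R^3$. Abels--Margulis--Soifer \cite{AMS} extended the construction to $\R^{2n+1}$ with $n$ odd. That the invariants determine the action is a result of Drumm--Goldman \cite{DG} and Charette--Drumm \cite{CD} in dimension three, and of Kim \cite{Kim} and Ghosh \cite{Gh3} in higher dimensions. The first order version is due to Ghosh, in \cite{Gh1} for dimension three and in \cite{Gh2} in general. It is the main theorem of \cite{Gh2}, where it is used to construct Riemannian metrics by thermodynamic formalism. For related results on cocycles over a fixed linear part, see Sambarino \cite{Sam}.

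Let $n\geqslant1$ and equip $\sT:=\R^{2n+1}$ with a symmetric bilinear form $\langle\cdot\mid\cdot\rangle$ of signature $(n+1,n)$. Put $\sH:=\mathsf{SO}(n+1,n)$ and $\sG:=\sH\ltimes\sT$, and let $\fg$ be the Lie algebra of $\sG$. We call $g=(h,u)\in\sG$ \emph{regular} if $1$ is a simple root of the characteristic polynomial of $h$. Its \emph{Margulis invariant} is $\alpha(g):=\langle u\mid v\rangle$, where $v$ is a unit vector fixed by $h$. We write $\dot\alpha(g,X)$ for the derivative of $\alpha$ at $g$ in the direction $X\in\fg$ (see Subsection \ref{ss:marg}).

A representation $\rho=(L_\rho,u_\rho):\Gamma\to\sG$ of a word hyperbolic group is a \emph{Margulis spacetime} if it defines a proper action on $\sT$ and its linear part $L_\rho$ is an injective representation into $\mathsf{SO}_0(n+1,n)$ which is Anosov with respect to the stabilizer of a maximal isotropic subspace. First order deformations of a representation $\rho$ are described by \emph{cocycles}, that is, maps $U:\Gamma\to\fg$ with
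\[U(\gamma\eta)=U(\gamma)+\sad(\rho(\gamma))U(\eta).\]
The trivial deformations are the \emph{coboundaries} $U(\gamma)=Y-\sad(\rho(\gamma))Y$ with $Y\in\fg$. We give a new proof of the following result.

\begin{theorem}[Ghosh \cite{Gh2}]\label{thm:main}
Suppose $\rho$ is a Margulis spacetime with Zariski dense linear part and $U:\Gamma\to\fg$ is a cocycle. Then $U$ is a coboundary if and only if
\[\dot\alpha(\rho(\gamma),U(\gamma))=0\]
for every $\gamma\in\Gamma$ of infinite order.
\end{theorem}

For elements of finite order the equation holds automatically whenever it makes sense. Our argument uses few of the hypotheses, and it proves more.

\begin{theorem}\label{thm:gen}
Suppose $\Gamma$ is any group and $\rho:\Gamma\to\sG$ is a representation with irreducible linear part, whose image contains a regular element and fixes no point of $\sT$. Then a cocycle $U:\Gamma\to\fg$ is a coboundary if and only if $\dot\alpha(\rho(\gamma),U(\gamma))=0$ whenever $\rho(\gamma)$ is regular.
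\end{theorem}

This covers the non-trivial affine deformations of Fuchsian representations studied by Goldman--Labourie--Margulis \cite{GLM}, whose linear parts are not Zariski dense when $n>1$.

Our starting point is taken from \cite{Gh2}: the equation $\dot\alpha=0$ is algebraic, so it passes to the Zariski closure $\cH$ of $(\rho,U)(\Gamma)$. This way of using Zariski closures is attributed there to Margulis; see also \cite{DK,Kim}. The argument in \cite{Gh2} treats deformations with fixed linear part, shows that $\rho(\Gamma)$ is Zariski dense in $\sG$, runs through the ideals of $\fg$ to prove that $\cH\cong\sG$, and finally trivializes the resulting cocycle of $\sG$.

We need none of these four steps. We let $\cH$ act on the tangent bundle of $\sT$ and consider the kernel of $\cH\to\sH$. One commutator shows that this kernel consists of translations. The reason is the classical fact behind the uniqueness of the Levi-Civita connection: a tensor which is symmetric in its first two indices and skew in its last two is zero (see \cite[Chapter I]{Kob}). By complete reducibility, $\cH$ preserves an orbit of the kernel. That orbit is the graph of the required vector field $Y$.

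For completeness we also derive the two applications given in \cite{Gh2}. Let $\sM(\Gamma,\sG)$ be the analytic manifold of smooth points of the moduli space of Margulis spacetimes with Zariski dense linear part. Its tangent vectors are cocycles modulo coboundaries. The entropy and the pressure form are defined in Section \ref{sec:pfc}.

\begin{corollary}[Ghosh \cite{Gh2}]\label{cor:pr}
The pressure form on $\sM(\Gamma,\sG)$ is positive semi-definite, and its kernel at $[\rho]$ is the line tangent to the rescalings of $u_\rho$. Each level set of the entropy is an analytic hypersurface on which the pressure form is a Riemannian metric.
\end{corollary}

\begin{corollary}[Ghosh \cite{Gh2}]\label{cor:conv}
Suppose $(\varrho,u_0)$ and $(\varrho,u_1)$ are non-conjugate Margulis spacetimes of entropy $k$, with $\varrho$ Zariski dense and with Margulis invariants of the same sign. Then for $0<t<1$ the representation $(\varrho,(1-t)u_0+tu_1)$ is a Margulis spacetime of entropy less than $k$.
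\end{corollary}

The conditions on conjugacy and on signs are implicit in \cite{Gh2}. The examples $u_1=\pm u_0$ show that both are needed.

\section{Preliminaries}

In this section we fix notation and state the results that we quote. Subsection \ref{ss:tf} is used only for the two corollaries.

\subsection{The Margulis invariant and its derivative}\label{ss:marg}

Since $\dim\sT$ is odd, every $h\in\sH$ has the eigenvalue $1$. Thus $\det(sI-h)=(s-1)q_h(s)$, where the coefficients of $q_h$ are polynomials in $h$. An element $g=(h,u)$ is regular exactly when $q_h(1)\neq0$. In that case $\sT$ is the orthogonal direct sum of the line $\ker(h-I)$ and the image of $h-I$. So the line is spanned by a vector $v$ with $\langle v\mid v\rangle=\pm1$, which we call a \emph{neutral vector} of $g$. As in \cite{Gh2,Gh3}, we write the orthogonal projection onto $\R v$ as
\begin{equation}\label{eq:proj}
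P_h=\frac{q_h(h)}{q_h(1)}.
\end{equation}
Indeed, the right side fixes $v$, and it kills the image of $h-I$ by the Cayley--Hamilton theorem. In particular $v$ extends to a smooth choice of neutral vector near $g$.

For every $x\in\sT$ we have $\alpha(g)=\langle u\mid v\rangle=\langle gx-x\mid v\rangle$. Hence $\alpha$ is invariant under conjugation, provided that $v$ is transported along. The sign of $v$ is usually fixed by an orientation convention, which has no effect on the equation $\dot\alpha=0$.

We identify $\fg$ with the space of vector fields $X(x)=Ax+b$ on $\sT$ with $A$ skew for $\langle\cdot\mid\cdot\rangle$. The adjoint action is
\[(\sad(g)X)(x)=hX(g^{-1}x),\]
and we use the same formula for arbitrary affine vector fields. A path $g_t$ in $\sG$ \emph{represents} $(g,X)$ if $g_0=g$ and $\ddt g_tg^{-1}=X$. If $g$ is regular, we call $(g,X)$ regular and set $\dot\alpha(g,X):=\ddt\alpha(g_t)$. This is linear in $X$. The path $\exp(tY)g\exp(-tY)$ shows that
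\begin{equation}\label{eq:easy}
\dot\alpha(g,Y-\sad(g)Y)=0\qquad\text{for all }Y\in\fg.
\end{equation}

Suppose $g_t$ represents $(g,X)$ and a path $x_t$ in $\sT$ has position $x$ and velocity $y$ at $t=0$. Then the position and velocity of $g_tx_t$ are
\begin{equation}\label{eq:action}
(g,X)\cdot(x,y):=(gx,\ hy+X(gx)).
\end{equation}
This realizes $\sG\ltimes_\sad\fg$ as a Zariski closed group of affine transformations of $\sT\oplus\sT$. If $U$ is a cocycle for $\rho$, then $(\rho,U):\Gamma\to\sG\ltimes_\sad\fg$ is a homomorphism.

\subsection{Complete reducibility}

The only result on the structure of algebraic groups that we need is the following classical one (see \cite{Mos} and \cite[Chapter VIII]{Hoc}): \emph{a finite dimensional algebraic representation of a real linear algebraic group is completely reducible if and only if the unipotent radical acts trivially.} We use it in this form.

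\begin{lemma}\label{lem:fix}
Suppose $\cH$ is a real linear algebraic group and $\cN$ is the kernel of an irreducible algebraic representation of $\cH$. Suppose $\cH$ acts algebraically by affine maps on a finite dimensional real vector space $E$, with $\cN$ acting trivially. Then $\cH$ fixes a point of $E$.
\end{lemma}
\begin{proof}
Identify $E$ with $E\times\{1\}$ and extend the action linearly to $E\oplus\R$. The unipotent radical lies in $\cN$, so this representation is completely reducible. An invariant line complementary to $E\oplus\{0\}$ meets $E\times\{1\}$ in a fixed point.
\end{proof}

\subsection{Thermodynamic formalism}\label{ss:tf}

Suppose $\Gamma$ is a non-elementary word hyperbolic group and $\rho:\Gamma\to\sG$ has Anosov linear part, in the sense of the Introduction. The group $\Gamma$ acts properly, cocompactly and isometrically on Gromov's flow space $\cflow$. The quotient $\flow$ carries a topologically transitive metric Anosov flow $\psi$, which is a H\"older reparametrization of the geodesic flow (\cite[Proposition 4.3]{GW} and \cite[Sections 4 and 5]{BCLS}).

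Each $\gamma$ of infinite order translates a flow line, its \emph{axis}, by a time $\ell(\gamma)>0$. The periodic orbits are the images of the axes. The \emph{periods} of a function $f$ on $\flow$ are the numbers $\int_\gamma f:=\int_0^{\ell(\gamma)}f(\psi_sp)\,ds$, with $p$ on the axis of $\gamma$.

For positive H\"older functions $f,f'$, let $R_T(f)$ be the set of periodic orbits $a$ with $\int_af\leqslant T$. The \emph{entropy} and the \emph{intersection} are
\[\delta(f):=\lim_{T\to\infty}\frac{\log|R_T(f)|}{T},\qquad
I(f,f'):=\lim_{T\to\infty}\frac1{|R_T(f)|}\sum_{a\in R_T(f)}\frac{\int_af'}{\int_af},\]
and we put $J(f,f'):=I(f,f')\,\delta(f')/\delta(f)$. We quote three facts.

\begin{enumerate}
\item[(F1)] (\cite[Section 3]{BCLS}) These limits exist, are positive, and vary analytically in analytic families of positive H\"older functions. One has $J(f,f')\geqslant1$, with equality if and only if $\delta(f)f$ and $\delta(f')f'$ have the same periods. For an analytic path $f_t$, the second derivative of $J(f_0,f_t)$ vanishes at $t=0$ if and only if $\ddt\delta(f_t)\int_\gamma f_t=0$ for all $\gamma$ of infinite order.

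\item[(F2)] (\cite[Section 4]{GT} and \cite[Theorem 6.1]{BCLS}) The limit maps of $L_\rho$ define an $L_\rho$-equivariant, flow invariant map $\nu_\rho:\cflow\to\sT$. On the axis of $\gamma$ it is a neutral vector of $\rho(\gamma)$, and this choice fixes the sign of $\alpha(\rho(\gamma))$. Locally in any analytic family, $\nu_\rho$ depends analytically on $\rho$ as a H\"older map on compact sets.

\item[(F3)] (\cite[Section 7]{GT}, extending \cite{GLM}) Suppose $f$ is a H\"older function with periods $\alpha(\rho(\gamma))$. Then $\rho$ is a Margulis spacetime if and only if $f$ or $-f$ has the same periods as a positive H\"older function.
\end{enumerate}

\section{Infinitesimal rigidity}

In this section we prove Theorems \ref{thm:gen} and \ref{thm:main}. One implication of Theorem \ref{thm:gen} is \eqref{eq:easy}. For the other, let $\rho$ be as in that theorem and let $U$ be a cocycle with $\dot\alpha(\rho(\gamma),U(\gamma))=0$ whenever $\rho(\gamma)$ is regular.

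Let $\cH$ be the Zariski closure of $(\rho,U)(\Gamma)$, acting on $\sT\oplus\sT$ by \eqref{eq:action}. Let $\cV$ be the set of all neutral vectors of regular elements of $\rho(\Gamma)$. It is non-empty and $L_\rho(\Gamma)$-invariant, so $\cV$ spans $\sT$.

\subsection{Translations in the Zariski closure}

The hypothesis on $\dot\alpha$ enters only through the following lemma.

\begin{lemma}\label{lem:trans}
Suppose $v\in\cV$ and $\cH$ contains the translation by $(a,b)$, where $a\in\R v$. Then $\langle b\mid v\rangle=0$. In particular, if $\cH$ contains the translation by $(0,b)$, then $b=0$.
\end{lemma}
\begin{proof}
Let $g_t=(h_t,u_t)$ represent a regular element $(g,X)$, with smoothly varying neutral vectors $v_t$. Since $\langle v_t\mid v_t\rangle$ is constant, $\dot v_0$ is orthogonal to $v_0$. Differentiating $P_{h_t}u_t=\pm\alpha(g_t)v_t$ therefore gives
\[P_{h_0}\ddt P_{h_t}u_t=\pm\dot\alpha(g,X)v_0.\]
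By \eqref{eq:proj}, the left side is a polynomial map of $(g,X)$ divided by $q_{h_0}(1)^3$. Multiplying by $q_{h_0}(1)^4$, we obtain a polynomial map on $\sG\ltimes_\sad\fg$ whose zeros are the non-regular elements and the zeros of $\dot\alpha$. Hence $\dot\alpha$ vanishes at every regular element of $\cH$.

Now take $(g,X)=(\rho(\gamma),U(\gamma))$ with $v_0=v$. Composing with the translation by $(a,b)$ gives a regular element of $\cH$, represented by the path $(h_t,u_t+a+tb)$. Thus
\[0=\ddt\langle u_t+a+tb\mid v_t\rangle
=\dot\alpha(g,X)+\langle a\mid\dot v_0\rangle+\langle b\mid v\rangle
=\langle b\mid v\rangle.\]
The last assertion follows because $\cV$ spans $\sT$.
\end{proof}

\subsection{The invariant vector field}

We now construct $Y$.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $\cN$ be the kernel of the irreducible representation $\cH\to\sH$ which sends $(g,X)$ to the linear part of $g$. By \eqref{eq:action}, each $\kappa\in\cN$ has the form
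\[\kappa(x,y)=(x+a_\kappa,\ y+A_\kappa x+b_\kappa),\qquad A_\kappa\text{ skew}.\]
The vectors $a_\kappa$ are not all zero. Otherwise Lemma \ref{lem:fix}, applied to the action on the first factor, would give a fixed point for $\rho(\Gamma)$. Their span is $L_\rho(\Gamma)$-invariant because $\cN$ is normal, so they span $\sT$.

\smallskip
\emph{Step 1: $\cN$ consists of translations.} The commutator of $\kappa,\lambda\in\cN$ is the translation by $(0,A_\kappa a_\lambda-A_\lambda a_\kappa)$. So $A_\kappa a_\lambda=A_\lambda a_\kappa$ by Lemma \ref{lem:trans}. For $\kappa,\lambda,\mu\in\cN$, the number $c_{\kappa\lambda\mu}:=\langle A_\kappa a_\lambda\mid a_\mu\rangle$ is therefore symmetric in the first two indices and skew in the last two. Hence
\[c_{\kappa\lambda\mu}=c_{\lambda\kappa\mu}=-c_{\lambda\mu\kappa}=-c_{\mu\lambda\kappa}=c_{\mu\kappa\lambda}=c_{\kappa\mu\lambda}=-c_{\kappa\lambda\mu}.\]
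All these numbers vanish and the vectors $a_\lambda$ span $\sT$, so every $A_\kappa$ is zero.

\smallskip
\emph{Step 2: $\cH$ preserves the graph of an affine vector field.} A Zariski closed group of translations contains the line through each of its elements. So we may regard $\cN$ as a linear subspace of $\sT\oplus\sT$. Its projection to the first factor is onto, and is injective by Lemma \ref{lem:trans}. Thus
\[\cN=\{(a,Ba)\mid a\in\sT\}\]
for a linear map $B$. As $\cN$ is normal, $\cH$ acts affinely on $(\sT\oplus\sT)/\cN$, and $\cN$ acts trivially there. By Lemma \ref{lem:fix}, $\cH$ preserves a coset of $\cN$, that is, the graph of a vector field $Y(x)=Bx+c$. By \eqref{eq:action} this means that $Y(gx)=hY(x)+X(gx)$ for all $(g,X)\in\cH$, where $h$ is the linear part of $g$. In particular
\begin{equation}\label{eq:cob}
U(\gamma)=Y-\sad(\rho(\gamma))Y\qquad\text{for all }\gamma\in\Gamma.
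\end{equation}

\smallskip
\emph{Step 3: $Y$ lies in $\fg$.} Let $S$ be the symmetric part of $B$ with respect to $\langle\cdot\mid\cdot\rangle$. By \eqref{eq:cob}, $B-hBh^{-1}$ is skew for all $h\in L_\rho(\Gamma)$, so $S$ commutes with $L_\rho(\Gamma)$. Hence $Sv\in\R v$ for every $v\in\cV$. Lemma \ref{lem:trans}, applied to $(v,Bv)\in\cN$, gives
\[\langle Sv\mid v\rangle=\langle Bv\mid v\rangle=0,\]
so $Sv=0$. Since $\cV$ spans $\sT$, we get $S=0$. Thus $Y\in\fg$ and $U$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $L_\rho(\Gamma)$ is Zariski dense, $L_\rho$ is irreducible and $\Gamma$ is infinite. A proper action of an infinite group has no fixed point. An infinite word hyperbolic group contains elements $\gamma$ of infinite order. For each of them the Anosov condition gives $L_\rho(\gamma)$ exactly $n$ eigenvalues of modulus greater than $1$ and $n$ of modulus less than $1$, counted with multiplicity (see \cite[Section 3]{GT}). So $\rho(\gamma)$ is regular.

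If $\gamma$ has finite order, then $U(\gamma)=Y-\sad(\rho(\gamma))Y$, where $Y$ is the average of $U$ over the group generated by $\gamma$. By \eqref{eq:easy}, such elements impose no further condition. The result now follows from Theorem \ref{thm:gen}.
\end{proof}

\begin{remark}
Step 3 excludes the radial field $Y(x)=x$. For this field $Y-\sad(h,u)Y$ is the constant field $u$, and we get a cocycle $\sG\to\fg$ with $\dot\alpha=\alpha$. By \eqref{eq:easy} it is not a coboundary. So the conclusion of Whitehead's lemma fails for the non-semisimple algebra $\fg$, and the applications of that lemma to $\fg$ in the arXiv version of \cite{Gh2} need a supplementary argument. The proof above does not use the cohomology of $\fg$.
\end{remark}

\begin{remark}
The assumption on fixed points cannot be dropped from Theorem \ref{thm:gen}. If $u_\rho=0$, then $\dot\alpha$ vanishes along every deformation of $L_\rho$ inside $\sH$.
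\end{remark}

\section{Pressure form and convexity}\label{sec:pfc}

In this section we deduce the two corollaries, following the scheme of \cite{BCLS} and \cite{Gh2}.

\subsection{The pressure form}

We first realize the Margulis invariants as periods. The construction is that of \cite{GLM,GT,Gh2}, with a finite difference in place of a derivative along the flow.

\begin{lemma}\label{lem:fun}
Suppose $\rho_0$ is a Margulis spacetime with Zariski dense linear part, belonging to an analytic family of representations $\rho$. Then near $\rho_0$ there is an analytic family of positive H\"older functions $f_\rho$ on $\flow$ with periods $\varepsilon\,\alpha(\rho(\gamma))$, for a constant sign $\varepsilon$.
\end{lemma}
\begin{proof}
Take a non-negative, compactly supported Lipschitz function on $\cflow$ whose $\Gamma$-translates have a positive sum, and divide it by that sum. This gives a function $\chi$ with $\sum_{\eta\in\Gamma}\chi(\eta^{-1}p)=1$. Set
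\[\sigma_\rho(p):=\sum_{\eta\in\Gamma}\chi(\eta^{-1}p)\,u_\rho(\eta),\qquad
F_\rho(p):=\langle\sigma_\rho(\psi_1p)-\sigma_\rho(p)\mid\nu_\rho(p)\rangle.\]
The sum is locally finite and $\sigma_\rho(\gamma p)=\rho(\gamma)\sigma_\rho(p)$. By (F2), the $F_\rho$ form an analytic family of H\"older functions on $\flow$.

For $p$ on the axis of $\gamma$, the function $r(s):=\langle\sigma_\rho(\psi_sp)\mid\nu_\rho(p)\rangle$ satisfies $r(s+\ell(\gamma))-r(s)=\alpha(\rho(\gamma))$. Hence
\begin{align*}
\int_\gamma F_\rho&=\int_0^{\ell(\gamma)}(r(s+1)-r(s))\,ds\\
&=\int_0^1(r(s+\ell(\gamma))-r(s))\,ds=\alpha(\rho(\gamma)).
\end{align*}
By (F3), for some sign $\varepsilon$ the function $\varepsilon F_{\rho_0}$ has the same periods as a positive H\"older function $f$. We take $f_\rho:=f+\varepsilon(F_\rho-F_{\rho_0})$, which is positive for $\rho$ near $\rho_0$.
\end{proof}

We define the \emph{entropy} $\delta(\rho):=\delta(f_\rho)$ and put $J(\rho,\rho'):=J(f_\rho,f_{\rho'})$. These depend only on the Margulis invariants, and by (F1) they are analytic in $[\rho],[\rho']\in\sM(\Gamma,\sG)$. The function $J(\rho,\cdot)$ has a minimum at $[\rho]$. Its Hessian there is the \emph{pressure form}, which is therefore positive semi-definite.

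\begin{proof}[Proof of Corollary \ref{cor:pr}]
Let $W$ be the cocycle tangent to the path $\rho_t=(L_\rho,(1+t)u_\rho)$. Along this path the Margulis invariants are multiplied by $1+t$. So $\delta(\rho_t)=\delta(\rho)/(1+t)$ and $J(\rho,\rho_t)=1$. Thus $[W]$ lies in the kernel of the pressure form and $d\delta[W]\neq0$. In particular the level sets of $\delta$ are analytic hypersurfaces transverse to $[W]$.

Conversely, suppose $[U]$ lies in the kernel, and put $c:=d\delta[U]/\delta(\rho)$. By (F1), every $\gamma$ of infinite order satisfies
\[0=\dot\alpha(\rho(\gamma),U(\gamma))+c\,\alpha(\rho(\gamma))=\dot\alpha(\rho(\gamma),U(\gamma)+cW(\gamma)).\]
Theorem \ref{thm:main} gives $[U]=-c[W]$. So the kernel is $\R[W]$, and the form is positive definite on the level sets.
\end{proof}

\subsection{Convexity}

Here we use that $I$ is linear in its second argument.

\begin{proof}[Proof of Corollary \ref{cor:conv}]
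Put $\rho_t:=(\varrho,(1-t)u_0+tu_1)$. By Lemma \ref{lem:fun} there are positive H\"older functions $f_0,f_1$ with periods $\varepsilon\,\alpha(\rho_0(\gamma))$ and $\varepsilon\,\alpha(\rho_1(\gamma))$, for the same sign $\varepsilon$. The positive function $f_t:=(1-t)f_0+tf_1$ has periods $\varepsilon\,\alpha(\rho_t(\gamma))$, so $\rho_t$ is a Margulis spacetime by (F3). By (F1),
\[1=I(f_t,f_t)=(1-t)I(f_t,f_0)+tI(f_t,f_1)\geqslant\frac{\delta(\rho_t)}{k}.\]

Suppose equality holds for some $0<t<1$. Then $f_0$ and $f_1$ have the same periods, again by (F1). So $\dot\alpha$ vanishes on the cocycle for $\rho_0$ formed by the constant fields $u_1(\gamma)-u_0(\gamma)$. By Theorem \ref{thm:main} this cocycle is the coboundary of some $Y(x)=Bx+c$ in $\fg$. Comparing linear parts, the skew map $B$ commutes with the Zariski dense group $\varrho(\Gamma)$, so $B=0$. Hence $u_1(\gamma)-u_0(\gamma)=c-\varrho(\gamma)c$. The translation by $c$ then conjugates $\rho_0$ to $\rho_1$, a contradiction.
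\end{proof}

\end{document}
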